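\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\oO}{\mathcal{O}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pic}{Pic}

\title[Hyperplane sections and BG inequality]{Hyperplane sections and strong Bogomolov-Gieseker inequality for quintic 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Toda's strong Bogomolov-Gieseker inequality for rank two stable sheaves on quintic 3-folds, by counting sections on one hyperplane section. We then extend the method to all ranks, which gives a proof of Toda's conjectural inequality without tilt stability. In both cases the constant obtained is optimal.
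\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Strong Bogomolov-Gieseker (BG) inequality}
The discriminant of a coherent sheaf $E$ is the class
$\Delta(E)=\ch_1(E)^2-2\ch_0(E)\ch_2(E)$.
Our starting point is the classical BG inequality:

\begin{thm}[{\cite{Bog}, \cite{Gie}, \cite[Theorem~7.3.1]{HL}}]
If $E$ is a torsion free slope semistable sheaf on a smooth complex polarized variety $(Y,H)$ of dimension $n\ge 2$, then $\Delta(E)\cdot H^{n-2}\ge 0$.
\end{thm}

From now on $X\subset\mathbb{P}^4$ is any smooth quintic 3-fold and $H$ is its hyperplane class. The central charge at the Gepner point led Toda to predict a better bound at one particular slope:

\begin{conj}[\cite{Toda}]\label{conj}
A torsion free slope stable sheaf $E$ on $X$ with $c_1(E)/\rank(E)=-H/2$ satisfies
\begin{align*}
\frac{\Delta(E)\cdot H}{\rank(E)^2}>1.5139\cdots.
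\end{align*}
\end{conj}

The main result of \cite{Toda} is the rank two case of this statement. The first aim of this note is a short proof of that result, in the following sharp form:

\begin{thm}\label{thm:two}
Let $E$ be a torsion free slope stable sheaf on $X$ with $\rank(E)=2$ and $c_1(E)=-H$. Then $c_2(E)\cdot H\ge 4$, that is,
\begin{align*}
\frac{\Delta(E)\cdot H}{\rank(E)^2}\ge\frac{11}{4}.
\end{align*}
\end{thm}

The proof is in Section~\ref{sec:two} and takes about half a page. If $c_2(E)\cdot H\le 3$, then $E^{\vee}$ has four independent sections on a hyperplane section. This forces each non-zero section to vanish in at most one point, which the classical inequality forbids.

Section~\ref{sec:all}, which is not needed for Theorem~\ref{thm:two}, shows that the same tools suffice in every rank:

\begin{thm}\label{thm:all}
Let $E$ be a torsion free slope semistable sheaf on $X$ with $c_1(E)/\rank(E)=-H/2$. Then
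\begin{align*}
\frac{\Delta(E)\cdot H}{\rank(E)^2}\ge\frac{25}{12}=2.0833\cdots.
\end{align*}
In particular Conjecture~\ref{conj} holds.
\end{thm}

Both constants are attained by stable sheaves on every $X$ (Examples~\ref{ex:two} and~\ref{ex:all}).

\subsection{Background}
Toda's proof in rank two shows that $c_2(E)\cdot H\ge 3$. It first determines $\ch_3(E^{\vee})$ in terms of the singularities of $E^{\vee}$, and then splits into two cases. One uses the stability of a universal extension, the other uses the Castelnuovo inequality for a one dimensional scheme, and each relies on a lemma of \cite{Toda2}. None of these steps occurs in our proof.

In arbitrary rank, Li's inequality \cite{Li} gives the constant $5/4$. Conjecture~\ref{conj} was first proved by Xu \cite{Xu}, with the constant $7/4$. His proof uses wall-crossing for tilt stability in the derived category, a restriction theorem for tilt stable objects, and the Clifford type bound of Feyzbakhsh and Li \cite{FL}, which is also obtained by wall-crossing. We replace these by elementary modifications of sheaves and the base point free pencil trick. The results of \cite{Li} and \cite{Xu} cover tilt stable complexes as well, and are stronger than ours for slopes near an integer. We have not found the constant $25/12$ in the literature. The Gepner point itself is the subject of the recent preprints \cite{OAI} and \cite{ALT}, which we do not use.

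On a very general quintic surface, the bound $c_2\ge 4$ for stable rank two bundles with $c_1=-H$ is due to Mestrano and Simpson \cite{MS}. Schmidt and Sung \cite{SS} extended it to higher degrees. To transfer such a bound to $X$, one needs a restriction theorem and control of the Picard group of a hyperplane section. Our proof of Theorem~\ref{thm:two} needs neither.

\subsection{Acknowledgment}
Several ideas below are borrowed. Producing sections of a rank two bundle on a quintic surface from its self-duality is familiar from \cite{MS}. Applying the BG inequality to an elementary modification is Bogomolov's method for restriction theorems (cf.~\cite[Section~7.3]{HL}, \cite{Lan}).

In Section~\ref{sec:all}, the plan of restricting an extremal counterexample first to a surface and then to a curve follows \cite{Li} and \cite{Xu}, which build on \cite{Fey}. The interval in Lemma~\ref{lem:res} is the one that Xu obtains for tilt stable objects. The techniques of Subsection~\ref{sub:curve} are standard in higher rank Brill-Noether theory, and closely related bounds are in \cite{Re} and \cite[Section~4.3]{LN}. Modifications and Clifford bounds on plane quintics also occur in the recent preprint \cite{MSW}, with which we have not made a detailed comparison.

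\subsection{Notation and convention}
We work over $\mathbb{C}$. The letter $Y$ denotes a smooth quintic hypersurface in $\mathbb{P}^{n+1}$, and $H$ is its hyperplane class, so that $H^n=5$. We write $Y=C,S,X$ for $n=1,2,3$ respectively. A (semi)stable sheaf means a non-zero torsion free $H$-slope (semi)stable sheaf. We abbreviate Harder-Narasimhan to HN.

\section{Preliminaries}
We list the standard facts used below.

\subsection{Quintic hypersurfaces}\label{sub:quintic}
The Lefschetz theorem gives $\Pic(X)=\mathbb{Z}H$. On $S$ we have $K_S=H$ and $\chi(\oO_S)=5$, and every section of $\oO_S(1)$ is a linear form. The curve $C$ has genus $6$ and $K_C=2H$.

A line bundle of degree at most $3$ on $C$ has $h^0\le 1$. Indeed, an effective divisor $A$ of degree $d\le 3$ imposes independent conditions on conics, so Riemann-Roch gives $h^0(\oO_C(A))=(d-5)+(6-d)=1$.

\subsection{Duals and elementary modifications}\label{sub:mod}
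Let $n\in\{2,3\}$ and let $E$ be a (semi)stable sheaf on $Y$. Then $E^{\vee}$ and $E^{\vee\vee}$ are (semi)stable and reflexive. A reflexive sheaf is locally free outside codimension three, and $E^{\vee\vee}/E$ is supported in codimension at least two. Hence
\begin{align}\label{dual}
H^{n-2}\ch_2(E^{\vee})=H^{n-2}\ch_2(E^{\vee\vee})\ge H^{n-2}\ch_2(E).
\end{align}

Let $F$ be reflexive. A general hyperplane section $T\subset Y$ is smooth, and $F$ is locally free along it. For a quotient $F|_T\twoheadrightarrow Q$ of rank $q$ on $T$, the kernel $F'$ of $F\to Q$ is called an \emph{elementary modification} of $F$. Grothendieck-Riemann-Roch gives
\begin{align}\label{mod}
\begin{split}
c_1(F')&=c_1(F)-qH,\\
H^{n-2}\ch_2(F')&=H^{n-2}\ch_2(F)-H^{n-2}c_1(Q)+\tfrac{5}{2}q,
\end{split}
\end{align}
where $H^{n-2}c_1(Q)$ is computed on $T$.

\section{Strong BG inequality in rank two}\label{sec:two}

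\begin{proof}[Proof of Theorem~\ref{thm:two}]
Set $F=E^{\vee}$ and $c=c_2(F)\cdot H$. Then $F$ is stable and reflexive with $c_1(F)=H$, and $c\le c_2(E)\cdot H$ by (\ref{dual}). Suppose that $c\le 3$.

Let $S$ be a general hyperplane section and $V=F|_S$. This is a rank two vector bundle with $\det V=\omega_S$, so $V\cong V^{\vee}\otimes\omega_S$ and $h^2(V)=h^0(V)$. By Riemann-Roch,
\begin{align*}
2h^0(V)\ge\chi(V)=2\chi(\oO_S)-c\ge 7,
\end{align*}
so $h^0(V)\ge 4$. Take a non-zero section $s$ of $V$. Let $Z\subset S$ be its zero scheme, and let $D\ge 0$ be the divisorial part of $Z$. Wedge product with $s$ gives the exact sequence
\begin{align}\label{koszul}
0\to\oO_S(D)\to V\to I_Z(1)\to 0.
\end{align}

Let $F'$ be the kernel of $F\to I_Z(1)$, so that $c_1(F')=0$. As $F$ is stable and $\Pic(X)=\mathbb{Z}H$, every rank one subsheaf of $F$ has $c_1=mH$ with $m\le 0$. Hence $F'\subset F$ is semistable. The BG inequality and (\ref{mod}) give
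\begin{align*}
0\ge H\ch_2(F')=\left(\tfrac52-c\right)-(5-H\cdot D)+\tfrac52=H\cdot D-c.
\end{align*}
Thus $H\cdot D\le 3$. In particular $\oO_S(D-H)$ has negative degree and no sections. Restricting to a smooth plane section $C\subset S$, we get $h^0(\oO_S(D))\le h^0(\oO_C(D))\le 1$ by Subsection~\ref{sub:quintic}.

Now (\ref{koszul}) shows that $h^0(I_Z(1))\ge 3$. Three independent linear forms on $\mathbb{P}^3$ cut out a reduced point, so $Z$ is either empty or a reduced point. Therefore $c=c_2(V)=\operatorname{length}(Z)\le 1$. This contradicts the BG inequality $\Delta(F)\cdot H=4c-5\ge 0$.

We conclude that $c_2(E)\cdot H\ge 4$, and so $\Delta(E)\cdot H=4c_2(E)\cdot H-5\ge 11$.
\end{proof}

\begin{exam}\label{ex:two}
The 3-fold $X$ contains a line and no plane. A plane through the line cuts out a residual plane quartic $\Gamma\subset X$. It is a local complete intersection with $\det N_{\Gamma/X}=\omega_{\Gamma}=\oO_{\Gamma}(1)$. Since $H^2(\oO_X(-1))=0$, the Serre construction (cf.~\cite{Arr}) gives a vector bundle $E$ fitting into
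\begin{align*}
0\to\oO_X(-1)\to E\to I_{\Gamma}\to 0.
\end{align*}
It has $c_1(E)=-H$ and $c_2(E)\cdot H=4$, and it is stable because $H^0(E)=0$.
\end{exam}

\section{Strong BG inequality in arbitrary rank}\label{sec:all}
For a sheaf $F$ of rank $r>0$ on $Y$, we set
\begin{align*}
\mu(F)=\frac{H^{n-1}c_1(F)}{5r},\qquad
\delta(F)=\frac{\mu(F)}{2}-\frac{H^{n-2}\ch_2(F)}{5r},
\end{align*}
where $\delta$ is defined for $n\ge 2$. If $F$ is torsion free, each of these numbers is the rank-weighted average of its values on the HN factors. Restricting a reflexive sheaf to a general hyperplane section preserves $\mu$, and also $\delta$ when $n=3$. We have
\begin{align}\label{twist}
\delta(F(-1))=\delta(F)+\mu(F)-1.
\end{align}
For semistable $F$, the BG inequality and the Hodge index theorem give
\begin{align}\label{BGdelta}
\delta(F)\ge\tfrac12\mu(F)(1-\mu(F)).
\end{align}
We shall improve (\ref{BGdelta}), first on $S$ and then on $X$.

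\subsection{Clifford type bound for quintic curves}\label{sub:curve}
For a vector bundle $V$ on $C$, write $d(V)=\deg V/\rank V=5\mu(V)$. Riemann-Roch and Serre duality give
\begin{align}\label{RR}
h^0(V(1))=\deg V+h^0(V^{\vee}(1)).
\end{align}
Suppose that a line bundle $L$ is generated by two sections and that $H^0(V\otimes L^{-1})=0$. Tensoring $0\to L^{-1}\to\oO_C^{\oplus 2}\to L\to 0$ with $V$, we obtain the pencil trick
\begin{align}\label{pencil}
2h^0(V)\le h^0(V\otimes L).
\end{align}

\begin{lem}\label{lem:cliff}
Let $1\le t<4$, and let $V$ be a vector bundle on $C$ whose non-zero subsheaves $G$ all satisfy $d(G)\le t$. Then $h^0(V)\le\frac{t+2}{3}\rank V$.
\end{lem}

\begin{proof}
Let $(V,t)$ be any counterexample whose rank $r$ is as small as possible, and set $d=d(V)\le t$. By minimality $V$ is stable, since otherwise it is an iterated extension of stable bundles $G$ of smaller rank with $d(G)\le t$. Again by minimality, the subsheaf generated by $H^0(V)$ has rank $r$. So we can choose $p\in C$ such that $V$ is generated by its sections at $p$ and $V\not\cong\oO_C(p)$.

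If $d\le 1$, stability gives $H^0(V(-p))=0$, so $h^0(V)\le r$ and $V$ is not a counterexample. Hence $1<d<4$. We apply (\ref{pencil}) to the degree four line bundle $L=\oO_C(H-p)$. Since $V(1)$ is generated at $p$, we have $h^0(V\otimes L)=h^0(V(1))-r$. With $W=V^{\vee}(1)$, formula (\ref{RR}) yields
\begin{align}\label{key}
2h^0(V)\le(d-1)r+h^0(W).
\end{align}
As $h^0(V)>(d+2)r/3$, it follows that $h^0(W)>(7-d)r/3$. Now $W$ is stable with $d(W)=5-d$, so $(W,5-d)$ is also a counterexample of rank $r$. Thus (\ref{key}) applies to it, and reads
\begin{align*}
2h^0(W)\le(4-d)r+h^0(V).
\end{align*}
Adding this to (\ref{key}) gives $h^0(V)+h^0(W)\le 3r$. But the two strict lower bounds above add up to $h^0(V)+h^0(W)>3r$.
\end{proof}

\begin{lem}\label{lem:sum}
A semistable bundle $V$ on $C$ of rank $r$ with $0<\mu(V)<1$ satisfies
\begin{align*}
h^0(V)+h^0(V^{\vee}(1))\le\bigl(3+\lvert 2\mu(V)-1\rvert\bigr)r.
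\end{align*}
\end{lem}

\begin{proof}
Set $W=V^{\vee}(1)$. By symmetry we may assume that $d=d(V)\le 5/2$. If $d>1$, Lemma~\ref{lem:cliff} for $(V,d)$ and $(W,5-d)$ bounds the left hand side by $3r$.

If $d\le 1$, Lemma~\ref{lem:cliff} for $(V,1)$ gives $h^0(V)\le r$. Since $H^0(W(-1))=H^0(V^{\vee})=0$, we get $2h^0(W)\le(5-d)r+h^0(V)$ from (\ref{pencil}) and (\ref{RR}). So the left hand side is at most $(4-d/2)r$, while the right hand side equals $(4-2d/5)r$.
\end{proof}

\subsection{Restriction of an extremal sheaf}
The next lemma takes the place of tilt stability. As in Section~\ref{sec:two}, we bound subsheaves on a hyperplane section by means of an elementary modification.

\begin{lem}\label{lem:res}
Let $n\in\{2,3\}$. Let $f$ be a concave function on $[0,1]$ which is positive on $(0,1)$ and has $f(0)=f(1)=0$. Suppose that the inequality $\delta\ge f(\mu)$ fails for some semistable sheaf on $Y$ with $0\le\mu\le 1$. Then it fails for a reflexive semistable sheaf $F$, with $\mu=\mu(F)\in(0,1)$ and $\delta=\delta(F)$, which has the following property. For a general hyperplane section $T$, either $F|_T$ is semistable, or every HN factor $G$ of $F|_T$ satisfies
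\begin{align*}
\alpha:=1-\frac{\delta}{\mu}\ \le\ \mu(G)\ \le\ \beta:=\frac{\delta}{1-\mu}.
\end{align*}
\end{lem}

\begin{proof}
Let $N$ be the rank of a counterexample. Its slope lies in $(0,1)$ by (\ref{BGdelta}). Consider all semistable sheaves of rank $r\le N$ with $0<\mu<1$. Only finitely many pairs $(r,\mu)$ occur, and $10r\delta$ is a positive integer. Hence $\delta/f(\mu)$ attains a minimum $\theta\in(0,1)$ at some such sheaf $F$. By (\ref{dual}) we may take $F$ to be reflexive. From now on $\mu$ and $\delta$ denote the invariants of $F$. Define
\begin{align*}
g(x)=\begin{cases}\theta f(x),&0\le x\le 1,\\ \theta f(x+1)+x,&-1\le x\le 0.\end{cases}
\end{align*}
This function is concave on each of the two intervals, and
\begin{align*}
g(\mu-1)=\delta+\mu-1,\qquad g(0)=0,\qquad g(\mu)=\delta.
\end{align*}
By the choice of $\theta$, (\ref{twist}) and (\ref{BGdelta}), we have $\delta(G)\ge g(\mu(G))$ for every semistable $G$ on $Y$ with $\rank G\le N$ and $\lvert\mu(G)\rvert\le 1$.

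Let $0\to K\to F|_T\to Q\to 0$ be exact with $\rho=\rank Q/\rank F\in(0,1)$, and let $F'$ be the kernel of $F\to Q$. By (\ref{mod}) we have $\mu(F')=\mu-\rho$ and
\begin{align}\label{deltaF'}
\delta(F')=g(\mu)-\rho\,(1-\mu(Q))=g(\mu-1)+(1-\rho)(1-\mu(K)).
\end{align}
Since $F(-1)\subset F'\subset F$, the HN factors of $F'$ have slopes in $[\mu-1,\mu]$. Their ranks are at most $N$.

Call an affine function $\ell$ \emph{admissible} if $\ell\le g$ at the three points $\mu-1$, $0$, $\mu$. Concavity then gives $\ell\le g$ on $[\mu-1,\mu]$. Averaging over the HN factors of $F'$, we get $\delta(F')\ge\ell(\mu-\rho)$. If $\ell$ has gradient $m$, comparison with (\ref{deltaF'}) shows that
\begin{align}
\ell(\mu)=g(\mu)\ &\Longrightarrow\ \mu(Q)\ge 1-m,\label{Q}\\
\ell(\mu-1)=g(\mu-1)\ &\Longrightarrow\ \mu(K)\le 1-m.\label{K}
\end{align}

If $\delta\le\mu(1-\mu)$, then $\ell(x)=\delta+(1-\mu)(x-\mu)$ is admissible, as it agrees with $g$ at $\mu-1$ and $\mu$ and has $\ell(0)\le 0$. By (\ref{Q}) we have $\mu(Q)\ge\mu$ for every $Q$, so $F|_T$ is semistable.

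If $\delta>\mu(1-\mu)$, then $\alpha<\mu<\beta$. Since $g(\mu)=(1-\alpha)\mu$ and $g(\mu-1)=(1-\beta)(\mu-1)$, both $(1-\alpha)x$ and $(1-\beta)x$ are admissible. So (\ref{Q}) gives $\mu(Q)\ge\alpha$ for every $Q$, and (\ref{K}) gives $\mu(K)\le\beta$ for every $K$. If $F|_T$ is not semistable, we apply these bounds to its last and first HN factors respectively.
\end{proof}

\subsection{The inequality for quintic surfaces}

\begin{prop}\label{prop:S}
Every semistable sheaf on a smooth quintic surface $S$ with $0\le\mu\le 1$ satisfies
$\delta\ge\min\{\mu,\ 1/3,\ 1-\mu\}$.
\end{prop}

\begin{proof}
Otherwise let $F$ be a counterexample given by Lemma~\ref{lem:res}, and let $C$ be a general plane section. Then $F$ is a vector bundle, say of rank $r$. Let $r_i$ and $\mu_i$ be the ranks and slopes of the HN factors of $F|_C$. As $\delta<\mu$ and $\delta<1-\mu$, we have $\alpha>0$ and $\beta<1$. So all $\mu_i$ lie in $(0,1)$.

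Semistability gives $H^0(F(-1))=H^0(F^{\vee})=0$, so the sections of $F$ and $F^{\vee}(1)$ restrict injectively to $C$. By Riemann-Roch, Serre duality and Lemma~\ref{lem:sum} for each HN factor,
\begin{align}\label{chi}
5(1-\delta)=\frac{\chi(F)}{r}\le\frac{h^0(F|_C)+h^0(F^{\vee}(1)|_C)}{r}\le 3+e,
\end{align}
where $e=\sum_i(r_i/r)\lvert 2\mu_i-1\rvert$.

We claim that $e<1-2\delta$. If the $\mu_i$ are all at most $1/2$, or all at least $1/2$, then $e=1-2\min\{\mu,1-\mu\}<1-2\delta$. Otherwise $\alpha<1/2<\beta$, the $\mu_i$ lie in $[\alpha,\beta]$, and their weighted average is $\mu=\mu\alpha+(1-\mu)\beta$. Bounding the convex function $\lvert 2x-1\rvert$ by its chord over $[\alpha,\beta]$, we get
\begin{align*}
e\le\mu(1-2\alpha)+(1-\mu)(2\beta-1)=4\delta-1<1-2\delta,
\end{align*}
because $\delta<1/3$. This proves the claim. Now (\ref{chi}) gives $\delta>1/3$, a contradiction.
\end{proof}

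\subsection{The inequality for quintic 3-folds}

\begin{prop}\label{prop:X}
Every semistable sheaf on $X$ with $0\le\mu\le 1$ satisfies
$\delta\ge\frac23\min\{\mu,\ 1-\mu\}$.
\end{prop}

\begin{proof}
Otherwise let $F$ be a counterexample given by Lemma~\ref{lem:res}, and let $S$ be a general hyperplane section. We have $\delta<\min\{\mu,1/3,1-\mu\}$, so $F|_S$ is not semistable by Proposition~\ref{prop:S}. Hence the slopes of its HN factors lie in $[\alpha,\beta]\subset(1/3,2/3)$. By Proposition~\ref{prop:S}, each factor $G$ has $\delta(G)\ge 1/3$. Averaging gives $\delta\ge 1/3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The sheaf $F=E(1)$ has $c_1(F)/\rank(F)=H/2$ and $\Delta(F)=\Delta(E)$. Proposition~\ref{prop:X} gives $\delta(F)\ge 1/3$, so
\begin{equation*}
\frac{\Delta(E)\cdot H}{\rank(E)^2}=\frac54-\frac{2H\ch_2(F)}{\rank(F)}=10\,\delta(F)-\frac54\ge\frac{25}{12}.\qedhere
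\end{equation*}
\end{proof}

\begin{exam}\label{ex:all}
Let $M=\Omega_{\mathbb{P}^4}(1)|_X$, which has rank $4$ and $c_1(M)=-H$. For $1\le k\le 3$, Bott's formula gives $H^0(\Omega^k_{\mathbb{P}^4}(k))=H^1(\Omega^k_{\mathbb{P}^4}(k-5))=0$, so $H^0(\wedge^kM)=0$. A subsheaf of $M$ of rank $k$ therefore has $c_1=mH$ with $m\le -1$, and $M$ is stable. Exterior powers preserve semistability in characteristic zero (cf.~\cite[Section~3.2]{HL}), so $E=\wedge^2M$ is semistable. The Euler sequence gives
\begin{align*}
\ch(E)=10-5e^H+e^{2H}=6-3H-\tfrac12H^2+\cdots,\qquad
\frac{\Delta(E)\cdot H}{\rank(E)^2}=\frac{75}{36}=\frac{25}{12}.
\end{align*}
The torsion free Jordan-H\"older factors of $E(1)$ have $\mu=1/2$ and $\delta\ge 1/3$, and the weighted average of $\delta$ is $1/3$. So every stable factor of $E$ attains equality in Theorem~\ref{thm:all}.
\end{exam}

\end{document}
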